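\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\dist}{\mathrm{dist}}

\title{Medians, products of spheres, and multiple positive solutions\\ to a competitive elliptic system}
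\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Saldaña and Szulkin proved that a singularly perturbed competitive system of $\ell$ elliptic equations in a bounded domain has at least $\ell$ fully nontrivial nonnegative solutions. We give a short proof of this theorem, for all dimensions and all subcritical exponents. Each component is located by a smoothed median, and the topological estimate comes from an explicit product of $\ell-1$ spheres. The proof needs no fibrations, no equivariant critical point theory and no analysis of sign changes.
\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{eq:system}
\begin{cases}
-\eps^2\Delta u_i+u_i=\sum\limits_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1_0(\Omega),\quad u_i\neq0,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
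in a nonempty bounded open set $\Omega\subset\RN$. Here $N\geq2$, $\ell\geq2$, $\eps>0$ and $p>1$, with $p<\frac{N}{N-2}$ if $N\geq3$. The matrix $(\beta_{ij})$ is symmetric, positive on the diagonal and negative off it, so that different components repel each other. By a \emph{nonnegative solution} we mean a solution $\bu=(u_1,\ldots,u_\ell)$ with $u_i\geq0$ and $u_i\neq0$ for all $i$.

For two cubic equations and $N\leq3$, Lin and Wei \cite{lw} described the spikes that least energy solutions develop as $\eps\to0$, and Wang, Wu and Liu \cite{wwl} found two nonnegative solutions. The general multiplicity theorem is due to Clapp, Saldaña and Szulkin \cite[Theorem 1.1]{css}, who state it for smooth domains. Our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
There is $\eps_0>0$ such that \eqref{eq:system} has at least $\ell$ nonnegative solutions whenever $0<\eps<\eps_0$.
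\end{theorem}

As in \cite{css}, we obtain it from an analytic statement and a topological one. The \emph{category} $\cat(f)$ of a continuous map $f:X\to Y$ is the least number of open sets that cover $X$ and on each of which $f$ is homotopic to a constant. Pulling back covers and composing homotopies gives
\begin{equation}\label{eq:cat}
\cat(g\circ f)\leq\min\{\cat(f),\cat(g)\}.
\end{equation}
For an open set $\Theta\subset\RN$, let $F_\ell(\Theta)$ be the space of ordered $\ell$-tuples of distinct points of $\Theta$. For $r>0$ put $\Omega_r^+:=\{x\in\RN:\dist(x,\Omega)<r\}$ and
$$F_{\ell,r}(\Omega):=\{\xi\in\Omega^\ell:\dist(\xi_i,\RN\smallsetminus\Omega)>r\text{ and }|\xi_i-\xi_j|>2r\text{ for all }i\neq j\}.$$

\begin{theorem}\label{thm:count}
There is $R>1$, depending only on $N$, $p$ and $(\beta_{ij})$, with the following property. If $r>0$ and $0<\eps<r/R$, then the number of nonnegative solutions of \eqref{eq:system} is at least
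$$\cat\big(F_{\ell,r}(\Omega)\hookrightarrow F_\ell(\Omega_r^+)\big).$$
\end{theorem}

\begin{theorem}\label{thm:spheres}
If $\Omega$ contains a ball of radius $3\ell r$, then $\cat\big(F_{\ell,r}(\Omega)\hookrightarrow F_\ell(\Omega_r^+)\big)\geq\ell$.
\end{theorem}

Thus Theorem~\ref{thm:main} holds with $\eps_0=\rho/(3\ell R)$, where $\rho$ is the radius of any ball contained in $\Omega$. The last two statements contain Theorem 1.2 and the lower bound in Theorem 1.3 of \cite{css}.

Like \cite{css}, we follow the scheme of Benci and Cerami \cite{bc}, mapping configurations of points to low energy functions and back. Each step of the scheme is simplified.
\begin{itemize}
\item We put positive parts in the functional, so all its critical points are nonnegative, and one inequality lets us work directly on the Nehari set. In \cite{css} one uses the reduction of \cite{csz}, passes to a quotient by $(\mathbb{Z}_2)^\ell$, and proves that low energy solutions do not change sign.
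\item We locate a function by the zeros of $N$ monotone functions of one variable. That different components have different locations then follows in a few lines from the scalar theory. This replaces the barycenter map of \cite{bw,bcw}, the description of minimizing sequences for the system in \cite{cs}, and the radial symmetry of ground states.
\item We let $\ell-1$ points move on concentric spheres around the remaining one. This replaces the induction over fiber bundles in \cite[Section 5]{css}, with its homotopy exact sequences, its use of Whitehead's theorem, and its appeal to the category of $F_\ell(\RN)$ computed in \cite{r}.
\end{itemize}
Beyond basic facts on Sobolev spaces and the maximum principle, we use three classical results, none of which concerns systems: the Lusternik--Schnirelman theorem on $\cC^1$-manifolds, Lions' compactness theorem for the Sobolev quotient, and the cup-length bound for the category.

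The ingredients have precedents. Truncation by positive parts is standard. The Nehari set for systems goes back to \cite{ctv}. For two equations it is treated as a natural $\cC^1$-constraint in \cite{cp,cf}, and \cite{cf} combines this with the theory of \cite{sz}. Inequality \eqref{eq:chain} and the maximum principle are used together in \cite[Section 4]{csz} to show that the least energy is not attained in exterior domains. Generalized barycenters appear in \cite{cpa,bw}, and the formula we use for one is an $M$-estimator of location in the sense of Huber \cite{h}. Products of spheres in configuration spaces are familiar to topologists as the planetary systems of F.~Cohen, see \cite{si}, and the lower bound in \cite{r} also rests on cup products.

Section~\ref{sec:variational} bounds the number of solutions by a category in the Nehari set. Section~\ref{sec:median} introduces the median and shows that it separates the components at low energy. Theorems~\ref{thm:count} and~\ref{thm:spheres} are proved in Sections~\ref{sec:count} and~\ref{sec:spheres}.

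\section{The variational setting}\label{sec:variational}

The change of variables $x\mapsto x/\eps$ replaces $(\eps,\Omega,r)$ by $(1,\Omega/\eps,r/\eps)$ and preserves the category in Theorem~\ref{thm:count}. So \emph{from now on $\eps=1$}.

Write $\|v\|^2:=\int_{\RN}(|\nabla v|^2+v^2)$, $\|\bu\|^2:=\sum_i\|u_i\|^2$ and $v^+:=\max\{v,0\}$, and let $|\cdot|_q$ be the norm of $L^q(\RN)$. We regard $\cH:=H^1_0(\Omega)^\ell$ as a subspace of $H^1(\RN)^\ell$. Define
$$I_{ij}(\bu):=\beta_{ij}\int_{\RN}(u_i^+)^p(u_j^+)^p,\qquad \cJ(\bu):=\frac12\|\bu\|^2-\frac1{2p}\sum_{i,j}I_{ij}(\bu),$$
$$G_i(\bu):=\partial_i\cJ(\bu)u_i=\|u_i\|^2-\sum_jI_{ij}(\bu).$$
Since $p>1$, each $I_{ij}$ is of class $\cC^1$ on $L^{2p}(\RN)^\ell$, and its derivative is bounded on bounded sets. A critical point of $\cJ$ in $\cH$ satisfies
$$-\Delta u_i+u_i=\sum_j\beta_{ij}(u_j^+)^p(u_i^+)^{p-1}\quad\text{in }\Omega.$$
Testing with $\min\{u_i,0\}$ gives $u_i\geq0$. Hence a critical point with no zero component is a nonnegative solution of \eqref{eq:system}. Set
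$$\cN(\RN):=\{\bu\in H^1(\RN)^\ell:u_i\neq0\text{ and }G_i(\bu)=0\text{ for all }i\},\qquad\cN(\Omega):=\cN(\RN)\cap\cH.$$
On these sets $\cJ(\bu)=\frac{p-1}{2p}\|\bu\|^2$, so we measure energy by $\|\bu\|^2$. Let
$$S:=\inf_{v\in H^1(\RN)\smallsetminus\{0\}}\frac{\|v\|^2}{|v|_{2p}^2}>0,\qquad\sigma_i:=\Big(\frac{S^p}{\beta_{ii}}\Big)^{\frac1{p-1}},\qquad\sigma:=\sum_i\sigma_i.$$
As $I_{ij}\leq0$ for $i\neq j$, every $\bu\in\cN(\RN)$ satisfies
\begin{equation}\label{eq:chain}
\|u_i\|^2\leq I_{ii}(\bu)=\beta_{ii}|u_i^+|_{2p}^{2p}\leq\beta_{ii}S^{-p}\|u_i\|^{2p},\qquad\text{and therefore}\qquad\|u_i\|^2\geq\sigma_i.
\end{equation}

\begin{lemma}\label{lem:nehari}
The set $\cN(\Omega)$ is a closed $\cC^1$-submanifold of $\cH$. Let $\bg(\bu)$ be the gradient of $\cJ|_{\cN(\Omega)}$ at $\bu$. If $\bg(\bu)=0$, then $\bu$ is a nonnegative solution of \eqref{eq:system}. Every bounded sequence $(\bu_k)$ in $\cN(\Omega)$ with $\bg(\bu_k)\to0$ has a convergent subsequence.
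\end{lemma}

\begin{proof}
Closedness follows from \eqref{eq:chain}. For $\bu\in\cN(\Omega)$ and $\bt\in\R^\ell$ write $\bt\bu:=(t_1u_1,\ldots,t_\ell u_\ell)$. By homogeneity,
$$G_i'(\bu)[\bt\bu]=2t_i\|u_i\|^2-p\sum_j(t_i+t_j)I_{ij}(\bu).$$
We have $(t_i+t_j)^2I_{ij}\geq2(t_i^2+t_j^2)I_{ij}$, because equality holds for $i=j$ and $I_{ij}\leq0$ otherwise. Using also $I_{ij}=I_{ji}$ and $\sum_jI_{ij}(\bu)=\|u_i\|^2$, we get
\begin{equation}\label{eq:definite}
\sum_it_iG_i'(\bu)[\bt\bu]=2\|\bt\bu\|^2-\frac p2\sum_{i,j}(t_i+t_j)^2I_{ij}(\bu)\leq-2(p-1)\|\bt\bu\|^2.
\end{equation}
So $G_1'(\bu),\ldots,G_\ell'(\bu)$ are linearly independent on $\cH$, and $\cN(\Omega)$ is a $\cC^1$-submanifold.

Now choose $\bt$ such that $\bg(\bu)=\nabla\cJ(\bu)-\sum_it_i\nabla G_i(\bu)$, with gradients taken in $\cH$. Since $\cJ'(\bu)[\bt\bu]=\sum_it_iG_i(\bu)=0$, \eqref{eq:definite} yields $\langle\bg(\bu),\bt\bu\rangle\geq2(p-1)\|\bt\bu\|^2$. Hence
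$$2(p-1)\sqrt{\sigma_i}\,|t_i|\leq2(p-1)\|\bt\bu\|\leq\|\bg(\bu)\|.$$
Thus $\bg(\bu)=0$ implies $\nabla\cJ(\bu)=0$, and $\nabla\cJ(\bu_k)\to0$ along any sequence as in the statement. The embedding $H^1_0(\Omega)\subset L^{2p}(\Omega)$ is compact, so $\nabla\cJ$ is the identity minus a compact map. Therefore $(\bu_k)$ has a convergent subsequence.
\end{proof}

We use Szulkin's form of the Lusternik--Schnirelman theorem \cite[Theorem 3.1]{sz}: \emph{if $X$ is a closed $\cC^1$-submanifold of a Hilbert space, $A\subset X$ is compact, and $h\in\cC^1(X)$ is bounded below and satisfies the Palais--Smale condition, then $h$ has at least $\cat(A\hookrightarrow X)$ critical points.} (Since $X$ is an absolute neighborhood retract, open and closed covers give the same category \cite[Theorem 1.10]{clot}.) For $d>0$ put
$$\cN_d(\Omega):=\{\bu\in\cN(\Omega):\|\bu\|^2<d\}.$$

\begin{proposition}\label{prop:ls}
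If $A\subset\cN_d(\Omega)$ is compact, then \eqref{eq:system} has at least $\cat(A\hookrightarrow\cN_d(\Omega))$ nonnegative solutions.
\end{proposition}

\begin{proof}
Let $f(\bu):=(d-\|\bu\|^2)^{-1}\geq1/d$ on $\cN_d(\Omega)$. As $f\to\infty$ when $\|\bu\|^2\to d$, the graph $X$ of $f$ is a closed $\cC^1$-submanifold of $\cH\times\R$, diffeomorphic to $\cN_d(\Omega)$. The height function $h(\bu,s):=s$ is positive on $X$, and
$$\|\nabla h\|=\frac{\|\nabla f\|}{\sqrt{1+\|\nabla f\|^2}},\qquad\nabla f=\frac{2p}{p-1}f^2\,\bg.$$
By Lemma~\ref{lem:nehari}, $h$ satisfies the Palais--Smale condition and its critical points project to nonnegative solutions. Apply Szulkin's theorem to the part of $X$ lying over $A$.
\end{proof}

\section{The medians of low energy functions}\label{sec:median}

Let $v\in L^2(\RN)\smallsetminus\{0\}$ and $1\leq n\leq N$. The function
$$m_{n,v}(s):=\int_{\RN}\arctan(x_n-s)\,v(x)^2\,dx,\qquad s\in\R,$$
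is continuous and strictly decreases from $\frac\pi2|v|_2^2$ to $-\frac\pi2|v|_2^2$. Let $b_n(v)$ be its only zero. We call $b(v):=(b_1(v),\ldots,b_N(v))$ the \emph{median} of $v$.

\begin{lemma}\label{lem:median}
The map $b:L^2(\RN)\smallsetminus\{0\}\to\RN$ is continuous, and $b(t\,v(\,\cdot-\xi))=b(v)+\xi$ for $t\neq0$ and $\xi\in\RN$.
\end{lemma}

\begin{proof}
The identity is a change of variables. If $v_k\to v$ in $L^2(\RN)$, then $m_{n,v_k}\to m_{n,v}$ pointwise, because $\arctan$ is bounded. So, given $\delta>0$, the function $m_{n,v_k}$ changes sign between $b_n(v)-\delta$ and $b_n(v)+\delta$ for large $k$.
\end{proof}

Lions' theorem \cite{l}, see \cite[Theorem 1.34]{w}, states that \emph{if $|v_k|_{2p}=1$ and $\|v_k\|^2\to S$, then there are $y_k\in\RN$ such that a subsequence of $v_k(\,\cdot+y_k)$ converges in $H^1(\RN)$.} The next result is the only place where it is needed. Below, $B_r(x)$ is the open ball with center $x$ and radius $r$.

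\begin{proposition}\label{prop:separation}
There is $d>\sigma$, depending only on $N$, $p$ and $(\beta_{ij})$, such that every $\bu\in\cN(\RN)$ with $\|\bu\|^2<d$ has the following properties:
\begin{itemize}
\item[$(i)$] the points $b(u_1),\ldots,b(u_\ell)$ are distinct;
\item[$(ii)$] no $u_i$ vanishes almost everywhere in $B_1(b(u_i))$.
\end{itemize}
\end{proposition}

\begin{proof}
If not, there are $\bu_k=(u_{1k},\ldots,u_{\ell k})\in\cN(\RN)$ with $\|\bu_k\|^2\to\sigma$, each violating $(i)$ or $(ii)$. Since $\|u_{ik}\|^2\geq\sigma_i$ for all $i$, we have $\|u_{ik}\|^2\to\sigma_i$. Then all terms of the chain of inequalities in \eqref{eq:chain} tend to $\sigma_i$. It follows that $\sum_{j\neq i}I_{ij}(\bu_k)=\|u_{ik}\|^2-I_{ii}(\bu_k)\to0$, and the summands have the same sign. Thus
\begin{equation}\label{eq:limits}
I_{ij}(\bu_k)\to0\quad\text{for }i\neq j,\qquad\text{and}\qquad S|u_{ik}^+|_{2p}^2\to\sigma_i.
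\end{equation}
As $S|u_{ik}^+|_{2p}^2\leq S|u_{ik}|_{2p}^2\leq\|u_{ik}\|^2$, Lions' theorem applies to $u_{ik}/|u_{ik}|_{2p}$. Along a subsequence we obtain, for every $i$,
$$u_{ik}(\,\cdot+y_{ik})\to\omega_i\ \text{ in }H^1(\RN),\qquad S|\omega_i^+|_{2p}^2=S|\omega_i|_{2p}^2=\|\omega_i\|^2=\sigma_i.$$
So $\omega_i$ is a nonnegative minimizer for $S$. It solves $-\Delta\omega_i+\omega_i=\beta_{ii}\omega_i^{2p-1}$, and it is positive by the strong maximum principle. Lemma~\ref{lem:median} gives $b(u_{ik})-y_{ik}\to b(\omega_i)$, whence
$$u_{ik}(\,\cdot+b(u_{ik}))\to w_i:=\omega_i(\,\cdot+b(\omega_i))>0\quad\text{in }H^1(\RN).$$
In particular $(ii)$ holds for large $k$. If $b(u_{ik})=b(u_{jk})$ for some $i\neq j$ and infinitely many $k$, then along these $k$ we have $I_{ij}(\bu_k)\to\beta_{ij}\int_{\RN}w_i^pw_j^p<0$, contrary to \eqref{eq:limits}. So $(i)$ also holds for large $k$, against the choice of $\bu_k$.
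\end{proof}

\section{From configurations to solutions}\label{sec:count}

Take $d>\sigma$ from Proposition~\ref{prop:separation}. By density, there is a compactly supported $\varphi\in H^1(\RN)$ with $\varphi\geq0$, $|\varphi|_{2p}=1$, and $\|\varphi\|^2$ so close to $S$ that $\sum_i(\|\varphi\|^{2p}/\beta_{ii})^{1/(p-1)}<d$. After a translation, $b(\varphi)=0$. The functions $\varphi_i:=(\|\varphi\|^2/\beta_{ii})^{1/(2p-2)}\varphi$ then satisfy
\begin{equation}\label{eq:bumps}
\|\varphi_i\|^2=\beta_{ii}|\varphi_i|_{2p}^{2p},\qquad\sum_i\|\varphi_i\|^2<d,\qquad b(\varphi_i)=0.
\end{equation}
Fix $R>1$ with $\operatorname{supp}\varphi\subset B_R(0)$. None of these choices involves $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
With $\eps=1$, the hypothesis reads $r>R$. The closure $K$ of $F_{\ell,r}(\Omega)$ is compact, and for $\xi\in K$ the balls $B_r(\xi_i)$ are pairwise disjoint and lie in $\Omega$. By \eqref{eq:bumps},
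$$\mathbf{i}(\xi):=\big(\varphi_1(\,\cdot-\xi_1),\ldots,\varphi_\ell(\,\cdot-\xi_\ell)\big)$$
defines a continuous map $\mathbf{i}:K\to\cN_d(\Omega)$. Let $A:=\mathbf{i}(K)$.

For $\bu\in\cN_d(\Omega)$, Proposition~\ref{prop:separation} shows that the points $b(u_i)$ are distinct and that each ball $B_1(b(u_i))$ meets $\Omega$. As $r>1$, the point $\mathbf{b}(\bu):=(b(u_1),\ldots,b(u_\ell))$ lies in $F_\ell(\Omega_r^+)$. By Lemma~\ref{lem:median}, $\mathbf{b}$ is continuous and the composition
$$F_{\ell,r}(\Omega)\xrightarrow{\ \mathbf{i}\ }A\hookrightarrow\cN_d(\Omega)\xrightarrow{\ \mathbf{b}\ }F_\ell(\Omega_r^+)$$
is the inclusion. Now \eqref{eq:cat} gives $\cat(A\hookrightarrow\cN_d(\Omega))\geq\cat(F_{\ell,r}(\Omega)\hookrightarrow F_\ell(\Omega_r^+))$, and Proposition~\ref{prop:ls} finishes the proof.
\end{proof}

\section{A product of spheres in the configuration space}\label{sec:spheres}

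Let $T:=(\mathbb{S}^{N-1})^{\ell-1}$. The cup-length bound \cite[Proposition 1.5]{clot} says that \emph{if $k$ cohomology classes of positive degree on a space $X$ have nonzero cup product, then $\cat(\mathrm{id}_X)\geq k+1$.} By the Künneth formula, this applies to the $\ell-1$ classes on $T$ obtained by pulling back a generator of $H^{N-1}(\mathbb{S}^{N-1};\mathbb{Z}_2)$ along the projections. Hence $\cat(\mathrm{id}_T)\geq\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
After a translation, $B_{3\ell r}(0)\subset\Omega$. Define
\begin{align*}
\alpha(\theta_1,\ldots,\theta_{\ell-1})&:=\big(3r\theta_1,\,6r\theta_2,\,\ldots,\,3(\ell-1)r\theta_{\ell-1},\,0\big),&&\theta\in T,\\
\pi(\xi_1,\ldots,\xi_\ell)&:=\Big(\frac{\xi_1-\xi_\ell}{|\xi_1-\xi_\ell|},\ldots,\frac{\xi_{\ell-1}-\xi_\ell}{|\xi_{\ell-1}-\xi_\ell|}\Big),&&\xi\in F_\ell(\RN).
\end{align*}
The $\ell$ points of $\alpha(\theta)$ are at distance at least $3r$ from each other and from $\RN\smallsetminus\Omega$, so $\alpha(\theta)\in F_{\ell,r}(\Omega)$. The composition
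$$T\xrightarrow{\ \alpha\ }F_{\ell,r}(\Omega)\hookrightarrow F_\ell(\Omega_r^+)\xrightarrow{\ \pi\ }T$$
is the identity. By \eqref{eq:cat}, the inclusion in the middle has category at least $\cat(\mathrm{id}_T)\geq\ell$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For convex $\Omega$ and small $r$, \cite[Theorem 1.3]{css} also asserts that $\cat(F_{\ell,r}(\Omega)\hookrightarrow F_\ell(\Omega))=\ell$. This is not needed for counting solutions, but it follows at once. The maps $\alpha$ and $\pi$ give the lower bound. The upper bound follows from \eqref{eq:cat}, because $F_\ell(\Omega)$ is homeomorphic to $F_\ell(\RN)$, whose category is $\ell$ in our normalization \cite[Theorem 1.2]{r}.
\end{remark}

\end{document}
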